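\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oN}{\overline{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the inversion formula for the \\
primitive idempotents of the trivial source algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Barker expressed the primitive idempotents of the trivial
source algebra in terms of a canonical basis. We shall derive his
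formula from a fixed-point count and a single M\"{o}bius inversion in
a poset of cosets ordered by inclusion. The proof needs no Mackey
decomposition, no orthogonality relations for Brauer characters and
no earlier idempotent formula. Barker's formula for the
linearization map follows as a corollary.

\smallskip
\noindent 2020 {\it Mathematics Subject Classification.}
Primary: 20C20; Secondary: 19A22.

\smallskip
\noindent {\it Keywords:} Trivial source ring, table of marks,
coset poset, M\"{o}bius inversion.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group. The formula of Gluck \cite{Glu81} and
Yoshida \cite{Yos83} for the primitive idempotents $e_K$ of the
Burnside algebra $\QQ B(G)$ has a very short proof. A subgroup $K$
fixes a point $xH$ of $G/H$ exactly when $x^{-1}Kx \leq H$. This
gives the first of the equalities
\[
 |H|\,[G/H] = \sum_{K \leq H} |N_G(K)|\, e_K \; , \qquad
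 |N_G(K)|\, e_K = \sum_{H \leq K} |H|\, \mu(H,K)\, [G/H] \; ,
\]
and M\"{o}bius inversion gives the second. We shall show that the
same proof works for the trivial source algebra when subgroups are
replaced by certain cosets.

Let $p$ be a prime and $m$ the $p'$-part of the exponent of $G$.
Let $\FF$ and $\KK$ be fields of characteristics $p$ and $0$, each
containing a primitive $m$-th root of unity. Then $\FF$ is a
splitting field for every subquotient of $G$. Brauer characters are
defined using a fixed isomorphism $\zeta \mapsto \hat\zeta$ from the
group of $m$-th roots of unity in $\FF$ to that in $\KK$. All modules
are finite-dimensional. A {\bf trivial source} $\FF G$-module is a
direct summand of a permutation module. The Grothendieck ring of
these modules, under direct sum and tensor product, is the
{\bf trivial source ring} $T_\FF(G)$. We put
$\KK T_\FF(G) = \KK \otimes_\ZZ T_\FF(G)$.

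Let $\cC(G)$ consist of the pairs $(P,\phi)$ with $P$ a $p$-subgroup
of $G$ and $\phi$ an irreducible Brauer character of
$\oN_G(P) = N_G(P)/P$. For such a pair, let $S_\phi$ be the simple
module affording $\phi$, let $E_\phi$ be its projective cover, and put
\[
 N_{P,\phi}^G = \Ind_{N_G(P)}^G \Inf_{\oN_G(P)}^{N_G(P)} (E_\phi) \; .
\]
Barker \cite{Bar19} observed that the classes $[N_{P,\phi}^G]$, one
for each $G$-orbit of pairs, form a $\ZZ$-basis of $T_\FF(G)$, the
{\bf canonical basis}. His main theorem, Theorem \ref{main} below,
expands the primitive idempotents of $\KK T_\FF(G)$ in that basis.
His proof, the only one we know of, computes the Brauer quotients of
$N_{P,\phi}^G$ by a double coset decomposition and then evaluates
their characters. The resulting matrix is multiplied by a proposed
inverse. After several changes of variables in a sum over five
indices, the M\"{o}bius recurrence and the orthogonality relations
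show that the product is the identity.

Other idempotent formulas are due to Boltje \cite[3.6]{Bol}, as
reported in \cite{Bar19}, and to Bouc--Th\'{e}venaz
\cite[4.12]{BT10}. The latter authors study induction and restriction
of idempotents, reduce to groups that are cyclic modulo $p$, and then
apply the Gluck--Yoshida formula. A variant by Ducellier
\cite[2.7.8]{Duc15}, quoted in \cite[Section 2]{BY20}, already
involves the M\"{o}bius function of the $p$-subgroups normalized by a
given element. We shall use none of these formulas.

In Section 3, we regard a $p'$-element $a$ of $\oN_G(P)$ as a subset
of $G$. From the eigenspaces of its right action on the permutation
module $\FF(G/P)$, we form an element $[G/a]$ of $\KK T_\FF(G)$. Its
expansion in the canonical basis comes from the definition of a
Brauer character, while its expansion in the idempotents comes from
counting fixed points in $G/P$. Inverting the second expansion
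produces Barker's formula, which need not be known in advance. The
only Brauer quotients to be computed are those of permutation
modules. Section 4 contains an application and is not needed for the
main proof.

Two ingredients have antecedents. Weighting eigenspaces by lifted
eigenvalues is the device behind Benson's Adams operations on Green
rings \cite{Ben84}. Also, our eigenspaces are induced from
$1$-dimensional modules, and weighted sums of those induced modules
occur inside the formulas of Bouc--Th\'{e}venaz and Ducellier. What
we add is that these sums have a table of marks governed by inclusion
of cosets, and that inverting it gives exactly Barker's formula.

\section{Statement of the inversion formula}

We first recall the definition of the idempotents and two elementary
facts about permutation modules.

Let $Q$ be a $p$-subgroup of $G$. The {\bf Brauer quotient} $M[Q]$ of
an $\FF G$-module $M$ is the quotient of $M^Q$ by the sum of the
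images of the relative traces from proper subgroups of $Q$. The
assignment $M \mapsto M[Q]$ is an $\FF$-linear functor to
$\FF\oN_G(Q)$-modules. Write $\oN_G(Q)_{p'}$ for the set of
$p'$-elements of $\oN_G(Q)$. For $s \in \oN_G(Q)_{p'}$, let
$\epsilon_{Q,s}^G : \KK T_\FF(G) \to \KK$ be the linear map sending
$[M]$ to the Brauer character of $M[Q]$ evaluated at $s$. It depends
only on the $G$-conjugacy class of $(Q,s)$.

\begin{pro} \label{species}
{\rm (See \cite[2.18, 2.19]{BT10}.)} The maps $\epsilon_{Q,s}^G$, one
for each $G$-conjugacy class of pairs $(Q,s)$, are the coordinates of
an algebra isomorphism from $\KK T_\FF(G)$ to a direct product of
copies of $\KK$.
\end{pro}

This standard result serves to define the primitive idempotent
$e_{Q,s}^G$. It is the unique element on which $\epsilon_{R,t}^G$
takes the value $1$ if $(R,t)$ is conjugate to $(Q,s)$, and $0$
otherwise.

If $\sigma$ is a linear operator over $\FF$ with $\sigma^m = 1$, its
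{\bf Brauer trace} is the sum of the lifts $\hat\zeta$ of its
eigenvalues $\zeta$, counted with multiplicity. Thus the values of a
Brauer character are Brauer traces. The two facts are as follows.

\begin{itemize}
\item[\bf (A)] If $\Omega$ is a $Q$-stable basis of $M$, then the span
$\FF\Omega^Q$ of the fixed points maps isomorphically onto $M[Q]$.
Indeed, the $Q$-orbit sums form a basis of $M^Q$, and the relative
traces from proper subgroups span the same space as the sums over the
non-singleton orbits. (See \cite[1.1]{Bro85}.)

\item[\bf (B)] If $\sigma$ permutes a basis, then its Brauer trace is
the number of basis elements that it fixes. Indeed, a cycle of length
$d$ contributes the sum of all the $d$-th roots of unity in $\KK$.
\end{itemize}

For $g \in G$, let $\cS_p(G)^{\la g \ra}$ be the poset of
$p$-subgroups of $G$ normalized by $g$, and let $\mu_g$ be its
M\"{o}bius function.

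\begin{thm} \label{main}
{\rm (Barker \cite[2.4]{Bar19}.)} Let $Q$ be a $p$-subgroup of $G$,
let $s \in \oN_G(Q)_{p'}$, and let $[s]$ be the conjugacy class of
$s$ in $\oN_G(Q)$. Then
\[
 e_{Q,s}^G = \frac{1}{|N_G(Q)|} \sum_{(P,\phi),\, gP}
 |P|\, \phi(g^{-1}P)\, \mu_g(P,Q)\, [N_{P,\phi}^G] \; ,
\]
summed over the $(P,\phi) \in \cC(G)$ and $gP \in \oN_G(P)_{p'}$ such
that $P \leq Q$, $g \in N_G(Q)$ and $gQ \in [s]$.
\end{thm}

\section{Proof of the inversion formula}

Let $\cX$ be the set of all cosets $gP \in \oN_G(P)_{p'}$, for all
$p$-subgroups $P$ of $G$. We view them as subsets of $G$, ordered by
inclusion, so that
\begin{equation} \label{incl}
 gP \subseteq hQ \iff P \leq Q \mbox{ and } g \in hQ \; .
\end{equation}
Let $\mu$ be the M\"{o}bius function of $\cX$. A coset $s = hQ$
determines $Q$, so we may abbreviate $\epsilon_{Q,s}^G$ and
$e_{Q,s}^G$ to $\epsilon_s$ and $e_s$. The group $G$ acts on $\cX$ by
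conjugation. The stabilizer of $s$, denoted $N_G(s)$, is contained in
$N_G(Q)$.

Fix $a = gP \in \cX$. Right multiplication by $a^{-1}$ is an
automorphism $\rho : xP \mapsto xg^{-1}P$ of the $G$-set $G/P$, and
$\rho^m = 1$. Hence the $\FF G$-module $\FF(G/P)$ is the direct sum
of the eigenspaces $U_\zeta = \ker(\rho - \zeta)$, where
$\zeta^m = 1$. These are therefore trivial source modules, and we
define
\[
 [G/a] = \sum_\zeta \hat\zeta \, [U_\zeta] \in \KK T_\FF(G) \; .
\]
We shall expand $[G/a]$ in each of the two bases.

\begin{lem} \label{canonical}
We have $[G/a] = \sum_\phi \phi(a^{-1})\, [N_{P,\phi}^G]$, summed over
the irreducible Brauer characters $\phi$ of $\oN_G(P)$.
\end{lem}

\begin{proof}
Put $W = \oN_G(P)$. On any left or right $\FF W$-module, the
idempotent $f_\zeta = m^{-1} \sum_{i=0}^{m-1} (\zeta a)^i$ of $\FF W$
projects onto the $\zeta$-eigenspace of $a^{-1}$. The isomorphism
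$\FF(G/P) \cong \Ind \Inf (\FF W)$ respects right multiplication by
$W$, so $U_\zeta \cong \Ind \Inf (\FF W f_\zeta)$. The module
$\FF W f_\zeta$ is projective, and $E_\phi$ occurs as a direct
summand of it with multiplicity
\[
 \dim \Hom_{\FF W}(\FF W f_\zeta, S_\phi) = \dim (f_\zeta S_\phi) \; .
\]
Thus $[U_\zeta] = \sum_\phi \dim(f_\zeta S_\phi)\, [N_{P,\phi}^G]$.
Finally, $\sum_\zeta \hat\zeta \dim(f_\zeta S_\phi) = \phi(a^{-1})$
by the definition of a Brauer character.
\end{proof}

\begin{lem} \label{marks}
We have $|a|\, [G/a] = \sum_{t \subseteq a} |N_G(t)|\, e_t$, summed
over the $t \in \cX$ contained in $a$.
\end{lem}

\begin{proof}
Let $s = hQ \in \cX$ and put $\Omega = G/P$. By (A),
\[
 \FF\Omega^Q \cong (\FF\Omega)[Q] = \bigoplus_\zeta U_\zeta[Q] \; ,
\]
compatibly with the commuting actions of $s$ and $\rho$. Since $\rho$
acts on $U_\zeta[Q]$ as the scalar $\zeta$, the Brauer trace of
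$s\rho$ on this space is
$\sum_\zeta \hat\zeta \, \epsilon_s[U_\zeta] = \epsilon_s[G/a]$.
By (B), it is also the number of cosets $xP$ such that $QxP = xP$ and
$hxg^{-1}P = xP$. These conditions say that $x^{-1}Qx \leq P$ and
$x^{-1}hx \in gP$. By (\ref{incl}), they amount to
$x^{-1}sx \subseteq a$. Each coset $xP$ has $|a|$ elements, so
\[
 |a|\, \epsilon_s[G/a] = |\{ x \in G : x^{-1}sx \subseteq a \}| \; .
\]
Each conjugate $t$ of $s$ equals $x^{-1}sx$ for exactly $|N_G(t)|$
elements $x$. So every $\epsilon_s$ takes the same value on the two
sides of the asserted equality, and Proposition \ref{species} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{marks} holds for all $a \in \cX$. By M\"{o}bius inversion,
for all $t \in \cX$,
\begin{equation} \label{GY}
 |N_G(t)|\, e_t = \sum_{a \subseteq t} |a|\, \mu(a,t)\, [G/a] \; .
\end{equation}
Sum this over the $|N_G(Q) : N_G(s)|$ elements $t$ of $[s]$. The
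left-hand sides are all equal, so
\begin{equation} \label{summed}
 |N_G(Q)|\, e_s = \sum_{t \in [s]} \; \sum_{a \subseteq t}
 |a|\, \mu(a,t)\, [G/a] \; .
\end{equation}
By (\ref{incl}), the members of $\cX$ containing $a = gP$ are the
cosets $gR$ with $P \leq R \in \cS_p(G)^{\la g \ra}$. (Every such
$gR$ lies in $\cX$, since its order in $\oN_G(R)$ divides the order
of $gP$ in $\oN_G(P)$.) The bijection $R \mapsto gR$ is an
isomorphism of posets, so
\begin{equation} \label{mob}
 \mu(gP, gR) = \mu_g(P,R) \; .
\end{equation}
A coset $a = gP$ occurs in (\ref{summed}) precisely when $P \leq Q$,
$g \in N_G(Q)$ and $gQ \in [s]$. It then occurs once, with $t = gQ$,
and contributes $|P|\, \mu_g(P,Q)\, [G/a]$. Substituting Lemma
\ref{canonical} gives the theorem.
\end{proof}

\section{The linearization formula}

Equality (\ref{GY}) also yields Barker's description of the
linearization map from the monomial Burnside ring, that is, his
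expansion of a monomial module in the canonical basis.

Let $V \leq G$ and let $\FF_\nu$ be a $1$-dimensional $\FF V$-module,
where $\nu : V \to \KK^\times$ is the lift of the homomorphism
$V \to \FF^\times$ giving the action. Since $\nu$ is trivial on
$p$-subgroups, it takes a constant value $\nu(t)$ on each $t \in \cX$
contained in $V$. Write $(P,V]_{\cS_p}^{\la g \ra}$ for the poset of
$R \in \cS_p(G)^{\la g \ra}$ with $P < R \leq V$, and
$\widetilde\chi$ for the reduced Euler characteristic.

\begin{cor}
{\rm (Barker \cite[4.1]{Bar19}.)} We have
\[
 [\Ind_V^G(\FF_\nu)] = \frac{-1}{|V|} \sum_{(P,\phi),\, gP}
 |P|\, \phi(g^{-1}P)\, \nu(g)\,
 \widetilde\chi\big((P,V]_{\cS_p}^{\la g \ra}\big)\,
 [N_{P,\phi}^G] \; ,
\]
summed over the $(P,\phi) \in \cC(G)$ and $gP \in \oN_G(P)_{p'}$ such
that $\la P, g \ra \leq V$.
\end{cor}

\begin{proof}
Let $M = \Ind_V^G(\FF_\nu)$ and $s = hQ \in \cX$. Then $M$ has a
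$Q$-stable basis with one vector in each line $x \otimes \FF_\nu$,
where $xV \in G/V$. By (A), we can identify $M[Q]$ with the sum of
the lines for which $x^{-1}Qx \leq V$. These are permuted by $s$, and
only the lines stabilized by $s$ contribute to its Brauer trace. So
$|V|\, \epsilon_s[M]$ is the sum of $\nu(x^{-1}sx)$ over the
$x \in G$ with $x^{-1}sx \subseteq V$. Arguing as at the end of Lemma
\ref{marks}, then using (\ref{GY}), we obtain
\[
 |V|\, [M] = \sum_{t \subseteq V} \nu(t)\, |N_G(t)|\, e_t
 = \sum_{a \subseteq V} |a|\, \nu(a)\, [G/a]
   \sum_{t \,:\, a \subseteq t \subseteq V} \mu(a,t) \; ,
\]
with $a, t \in \cX$. Write $a = gP$ and apply (\ref{mob}). By Hall's
chain formula \cite[3.8.5]{Sta12}, $\mu_g(P,R)$ is the sum of
$(-1)^n$ over the chains $P = R_0 < \dots < R_n = R$ in
$\cS_p(G)^{\la g \ra}$. So the inner sum is
$-\widetilde\chi\big((P,V]_{\cS_p}^{\la g \ra}\big)$. Now substitute
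Lemma \ref{canonical}.
\end{proof}

\end{document}
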